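\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SD}{\mathcal D}
\newcommand{\SO}{\mathcal O}
\newcommand{\SM}{\mathcal M}
\newcommand{\SN}{\mathcal N}
\newcommand{\SE}{\mathcal E}
\newcommand{\rE}{\mathrm E}
\newcommand{\rR}{\mathrm R}
\newcommand{\bD}{\mathbf D}
\newcommand{\Db}{\mathcal Db}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\CCirr}{\operatorname{CC}_{\mathrm{irr}}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\rhom}{\mathrm R\mathcal Hom}
\newcommand{\Dotimes}{\overset{D}{\otimes}}
\newcommand{\Potimes}{\overset{+}{\otimes}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
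\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\title{Ginsburg type formulas for arbitrary\\ holonomic $\SD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kudomi and Takeuchi expressed the characteristic cycles of two classes of
irregular holonomic D-modules as limits of non-homogeneous Lagrangian
cycles. We prove their formula for every holonomic D-module on a complex
manifold. One subanalytic Lagrangian cycle, built from the exponential
factors along curves, serves for all hypersurfaces and all exponential
twists. Perturbed by a form with a pole of higher order, the same cycle
gives the characteristic cycles of all the steps of the Gevrey filtration
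of the irregularity complex. We also show that in general it cannot be
replaced by an effective complex analytic cycle.
\end{abstract}

\section{Introduction}

The characteristic cycle of a holonomic D-module governs its index
theorems, but it is seldom easy to compute. Let $X$ be a complex manifold,
$Y=g^{-1}(0)$ a hypersurface and $j\colon U=X\setminus Y\hookrightarrow X$
the inclusion. For a regular holonomic $\SD_X$-module $\SM$, Ginsburg
\cite{Gin86} showed that $\CC(\SM(*Y))$ is the limit of
$\CC(\SM|_U)+s\,d\log g$ as $s\to0$. This fails for irregular modules,
because $\SM|_U$ does not remember the exponential factors. Kudomi and
Takeuchi \cite[Theorems 1.1 and 1.3]{KT25} recorded these factors in a
non-homogeneous Lagrangian cycle $\CCirr(\SM)$ and proved
\begin{equation}\label{eq:KT}
\CC(\SM)=\lim_{t\to+0}t\bigl\{\CCirr(\SM)+d\log g\bigr\}
\end{equation}
in two cases: when $Y$ has normal crossings and $\SM$ has a quasi-normal
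form along it, and when $\SM=\SE^f_{U|X}\Dotimes\SN$ with $\SN$ regular.

Our purpose is to remove these hypotheses and to extend the formula to the
Gevrey filtration. The first task is to define $\CCirr(\SM)$. The
exponential factors of a general module appear only after stratifying its
support and blowing up, and then only locally and modulo holomorphic
functions. We shall glue their real parts.

A \emph{phase function} on $X$ is a map $\Phi$ from $X$ to the group ring
$\Z[\R]$ which is locally a finite sum $\sum n_i[S_i,\varphi_i]$. Here
$\varphi_i$ is a possibly unbounded subanalytic function on a subanalytic
set $S_i$, and $[S,\varphi]$ takes the value $[\varphi(x)]$ at $x\in S$ and
$0$ elsewhere. We call $\Phi$ a phase function \emph{of $\SM$} if, for every
holomorphic germ $\gamma\colon(\C,0)\to X$, the polar parts of
$\Phi(\gamma(u))$ as $u\to+0$ are the real parts of the exponential factors
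of $\bD\gamma^*\SM$ (Definition \ref{def:phase}). To $\Phi$ we attach a real
Lagrangian cycle $L(\Phi)$ in $T^*X$, which is the graph of $d\varphi$ if
$\Phi=[X,\varphi]$ with $\varphi$ of class $C^2$. Complex covectors are
identified with their real parts, so that $d\log g$ means $d\log|g|$.

\begin{theorem}\label{thm:A}
Every holonomic $\SD_X$-module $\SM$ has a phase function $\Phi$ defined on
the whole of $X$. For any such $\Phi$, the cycle $\CCirr(\SM):=L(\Phi)$
satisfies
\begin{equation}\label{eq:A0}
\CC(\SM)=\lim_{t\to+0}t\,\CCirr(\SM).
\end{equation}
Moreover, for every locally defined hypersurface $Y=g^{-1}(0)$, every local
section $f$ of $\SO_X(*Y)$ and either sign, we have
\begin{equation}\label{eq:A}
\CC\bigl(\SE^f_{U|X}\Dotimes\SM\bigr)=\lim_{(t,s)\to(+0,+0)}
\Bigl\{t\bigl(\CCirr(\SM)|_U+df\bigr)\pm s\,d\log g\Bigr\}.
\end{equation}
In particular, \eqref{eq:KT} holds whenever $\SM\simeq\SM(*Y)$.
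\end{theorem}

No relation between $t$ and $s$ is imposed in \eqref{eq:A}. In the two
cases of \cite{KT25}, the cycle used there is $L(\Phi)|_U$ for a phase
function of $\SM$ (Proposition \ref{prop:examples}), so both theorems are
recovered by taking $s=t$. For connections the result has the following
form. There is no condition on $Y$ or on the turning points.

\begin{corollary}\label{cor:conn}
A meromorphic connection $\SM$ of rank $r$ along $Y$ has a phase function
$\sum_{i=1}^r[U,\varphi_i]$ with $\varphi_1,\dots,\varphi_r$ of class $C^2$
on $U$. For any such functions,
\[
\CC(\SM)=\lim_{t\to+0}\ \sum_{i=1}^r
\bigl[\text{\rm graph of }t\,(d\varphi_i+d\log|g|)\bigr].
\]
\end{corollary}

Next, let $\Irr^k_g(\SM)$ be the part of Gevrey order $1+1/k$ of Mebkhout's
irregularity complex $Sol_X(\SM(*Y))|_Y$ (see Section \ref{sec:gevrey}). It
is detected by raising the order of the pole in \eqref{eq:KT}.

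\begin{theorem}\label{thm:B}
Let $\SM$, $\CCirr(\SM)$ and $g$ be as in Theorem \ref{thm:A}. Over each
relatively compact open subset of the domain of $g$, we have for every
$k\in\Q_{>0}$
\begin{multline}\label{eq:B}
\CC\bigl(j_!j^{-1}Sol_X(\SM)\bigr)+\CC\bigl(\Irr^k_g(\SM)\bigr)\\
=\lim_{c\to+0}\ \lim_{t\to+0}
t\Bigl\{\CCirr(\SM)|_U-c\,|g|^{-k}\,d\log g\Bigr\}.
\end{multline}
For all but finitely many $k$, the inner limit is defined and equals the
left hand side for every $c>0$.
\end{theorem}

The Gevrey filtration has locally finitely many jumps, all rational
\cite{LM99}, so \eqref{eq:B} covers all its steps. Finally, one would like
$\CCirr(\SM)$ to be an effective complex analytic cycle, as it is in
\cite{KT25}. This cannot be achieved, even locally.

\begin{theorem}\label{thm:C}
There are a holonomic $\SD_{\C^3}$-module $\SM$ and a linear form $g$ with
the following property. For no ball $B$ centered at $0$ does there exist an
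effective complex analytic Lagrangian cycle $\Lambda$ in
$T^*(B\setminus Y)$ such that
\begin{equation}\label{eq:C}
\CC\bigl(\SE^f_{U|X}\Dotimes\SM\bigr)=\lim_{t\to+0}t\{\Lambda+df+d\log g\}
\end{equation}
for all local sections $f$ of $\SO_B(*Y)$.
\end{theorem}

We do not know whether complex analytic cycles with multiplicities of both
signs always suffice.

Let us describe the related work. Hu and Teyssier \cite{HT22} computed the
characteristic cycles of connections with good formal structure and of
arbitrary connections on surfaces. Xiao \cite{Xia11} computed
log-characteristic cycles under a cleanliness hypothesis. Laurent and
Mebkhout \cite{LM99} expressed the characteristic cycles of the Gevrey
irregularity sheaves algebraically, through microcharacteristic cycles. We
rely on the irregular Riemann--Hilbert correspondence of D'Agnolo and
Kashiwara \cite{DK16}, the open embedding theorem of Schmid and Vilonen
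\cite{SV96}, and the formula of Fernandes, Kudomi and Takeuchi \cite{FKT26}
for real nearby cycles (see also Fu and McCrory \cite{FM97}). The cycle
$L(\Phi)$ adds multiplicities to the Tamarkin type microsupport of an
enhanced sheaf used in \cite{DK18} and by Takeuchi \cite{Tak22}, who
introduced irregular characteristic cycles. Functions with values in
$\Z[\R]$ occur in integral geometry as support functions \cite{Ber06}. The
main point of our proof is an estimate for the extra variable of the
enhanced sheaf (Lemma \ref{lem:action}). It allows the theorems of
\cite{SV96,FKT26} to be transported from $X\times\R$ to $X$ without any
normal form.

Section \ref{sec:prelim} collects the results that we quote. In Section
\ref{sec:limits} we prove limit formulas for arbitrary constructible
enhanced sheaves. Phase functions are constructed in Section
\ref{sec:phase}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section
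\ref{sec:main}, and Theorem \ref{thm:C} in Section \ref{sec:complex}.

\section{Preliminary notions and results}\label{sec:prelim}

We follow \cite{KS90} for sheaves and \cite{DK16,KT25} for enhanced
ind-sheaves and D-modules. We put $m=\dim_\R X$ and $h=|g|$. The local
Euler--Poincar\'e index of a complex $F$ is denoted by $\chi(F)$, and $\int$
is the integral with respect to the Euler characteristic with compact
supports $\chi_c$. The cycle $\CC(F)$ depends only on $\chi(F)$, so we also
apply $\CC$ to constructible functions. Signs are chosen so that
Kashiwara's index theorem reads $\CC(\SM)=\CC(Sol_X(\SM))$. The open ball of
radius $\e$ about $x$ in a chart is $B_\e(x)$, or $B_\e$.

\subsection{Subanalytic sets}

Local arguments take place over a closed coordinate ball, and
\emph{definable} means globally subanalytic. We use cell decomposition,
definable choice, curve selection and Hardt triviality \cite{DM96}. A
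non-zero definable germ $\phi(u)$ at $u=+0$ has a convergent Puiseux
expansion. Its leading exponent is denoted by $\ord\phi$, and it takes only
finitely many values in a definable family of germs \cite{DM96}. If
$\phi(u,v)$ is definable and $v$ runs over an interval, then over a smaller
interval and for small $u>0$ either $\phi=0$ or
\begin{equation}\label{eq:puiseux}
\phi(u,v)=u^{a/d}\,\phi_0(u^{1/d},v),
\end{equation}
where $a\in\Z$, $d\in\Z_{>0}$, and $\phi_0$ is analytic and nowhere zero
along $u=0$ \cite{Paw84}.

\begin{lemma}\label{lem:stable}
Let $F$ be a bounded complex on a definable open set $T$, constructible for
a finite definable stratification. Let $W\subset T\times(0,1)^l$ be
definable and open. Assume that the closure of the fiber $W_p$ in $T$ lies
in $W_{p'}$ whenever $p_i<p_i'$ for all $i$. Then for all $p$ close to $0$,
\[
\dim H^i(W_p;F)=\dim\varinjlim_{p'\to0}H^i(W_{p'};F)<\infty.
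\]
\end{lemma}

\begin{proof}
By Hardt triviality the left hand side is a definable function of $p$ with
finitely many values. By curve selection it suffices to prove the equality
along a definable arc $p(u)\to0$. For $u\le u_0$ its coordinates are strictly
increasing, and the $W_{p(u)}$ are cofinal. The hypotheses imply that
$\theta(z)=\inf\{u\mid z\in W_{p(u)}\}$ is a continuous definable function
on $W_{p(u_0)}$ and that $W_{p(u)}=\{\theta<u\}$. By Hardt triviality for
$\theta$, the restriction maps between the groups $H^i(\{\theta<u\};F)$ are
bijective for small $u$.
\end{proof}

\subsection{Limits of cycles}\label{sec:lim}

We recall \cite[Section 3]{SV96} and \cite[Section 2.2]{FKT26}. Let $N$ be an
oriented real analytic manifold, $I=(0,b)$ and $J=[0,b)$. A family of cycles
of codimension $d$ over $I^l$ is a class in $H^d_A(N\times I^l;\C)$, where
$A$ is closed in $N\times I^l$, subanalytic in $N\times\R^l$, and has fibers
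of codimension $\ge d$. It extends uniquely to a class in
$H^d_{\overline A}(N\times J^l;\C)$. The fiber $A_0$ of $\overline A$ over
$0$ is the \emph{limit set}. If $A_0$ has codimension $\ge d$, which is
automatic for $l=1$, the restriction of the extended class to
$N\times\{0\}$ is a cycle, called the limit.

By functoriality of restriction, a limit over $I^2$ equals the limit along
any subanalytic arc tending to $0$, and also the iterated limits (compare
\cite[Lemma 2.5]{FKT26}). For $l=1$, the limit commutes with restriction to
a submanifold which meets the fibers of $\overline A$ in the expected
codimension. It is the boundary of the family regarded as a chain, so it
also commutes with push-forward by a map which is proper on $\overline A$.

\begin{theorem}[{\cite[Theorem 4.2 and Section 10]{SV96}}]\label{thm:SV}
Let $G$ be $\R$-constructible on $N$, let $\phi\ge0$ be real analytic, and
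let $j$ be the inclusion of $\{\phi>0\}$. Then
$\CC(j^{-1}G)\pm s\,d\log\phi$ tends, as $s\to+0$, to $\CC(\rR j_*j^{-1}G)$
for the sign $+$ and to $\CC(j_!j^{-1}G)$ for the sign $-$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{FKT26}}]\label{thm:FKT}
Let $G$ be $\R$-constructible on $N\times\R_t$. Put $G_t=G|_{N\times\{t\}}$
for $t>0$ and $G_0=(\rR\Gamma_{\{t>0\}}G)|_{t=0}$. Then locally on $N$ we
have $\CC(G_0)=\lim_{t\to+0}\CC(G_t)$.
\end{theorem}

The usual description of the stalks of nearby cycles gives
\begin{equation}\label{eq:sp}
\chi(G_0)(x)=\int_{\overline{B_\e(x)}}\chi(G_t)\qquad(0<t\ll\e\ll1).
\end{equation}

\subsection{Enhanced ind-sheaves}

The extra real variable is denoted by $\tau$, and $\pi\colon X\times\R\to X$
is the projection. We call $F\in\bD^{\rm b}(\C_{X\times\R})$
\emph{constructible} if its extension by zero to $X\times\overline\R$ is
$\R$-constructible. Let $V\subset X$ be open, subanalytic and relatively
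compact, and let $w\colon V\to\R$ be continuous with graph subanalytic in
$X\times\overline\R$. For $Z=\{x\in V,\ \tau+w(x)\ge0\}$ we put
\[
H^*(V,w;F)=H^*\RHom(\C_Z,F).
\]
This is the cohomology of $F$ on $V\times\R$ relative to the open subset
$\{\tau+w<0\}$. It forms an inductive system as $V$ shrinks and $w$
increases. In all the systems below, Lemma \ref{lem:stable} applies to both
open sets. Hence the Euler characteristic of the limit is that of every term
sufficiently far in the system. By Verdier duality,
\begin{equation}\label{eq:dual}
\chi H^*(V,w;F)=\int_Z\chi(\mathrm DF),
\end{equation}
which depends only on $\chi(F)$.

A \emph{model} of $\SM\in\bD^{\rm b}_{\rm hol}(\SD_X)$ is a constructible $F$
such that $F\simeq\C_{\{\tau\ge0\}}\Potimes F$ and
$Sol^\rE_X(\SM)\simeq\C^\rE_X\Potimes F$. We need the following results of
\cite{DK16}; see also \cite[Sections 2 and 3]{KT25}.

\begin{itemize}
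\item[(E1)] Models exist locally on $X$. For $\SN$ regular,
$Sol_X(\SN)\boxtimes\C_{\{\tau\ge0\}}$ is a model of $\SN$.
\item[(E2)] $Sol^\rE$ commutes with inverse images. If $F$ is a model of
$\SM$, then $F_{U\times\R}$ is a model of $\SM(*Y)$. If $\iota$ is a closed
embedding of codimension one, then $(\iota\times\mathrm{id})_*F[-1]$ is a
model of $\bD\iota_*\SM$.
\item[(E3)] For constructible $F$ we have, functorially in $(V,w)$,
\[
H^*\RHom^\rE(\rE^w_{V|X},\C^\rE_X\Potimes F)\simeq
\varinjlim_{a\to+\infty}H^*(V,w+a;F)
\]
\cite[Proposition 4.7.9]{DK16}.
\item[(E4)] If $\SM$ has a quasi-normal form with exponential factors
$f_1,\dots,f_r$, counted with multiplicities, then
$\pi^{-1}\C_V\otimes Sol^\rE_X(\SM)\simeq\bigoplus_i\mathbb E^{\Re f_i}_{V|X}$
on small sectors $V$. In dimension one this holds for every holonomic
module, with its Hukuhara--Levelt--Turrittin exponential factors.
\end{itemize}

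\subsection{Gevrey irregularity}\label{sec:gevrey}

Let $z$ be the last coordinate of $X\times\C$ and $k>0$. Let $\mathcal Q^k$
be the sheaf on $X=X\times\{0\}$ of the series $\sum a_i(x)z^i$ for which
$\sum a_i(x)z^i/(i!)^{1/k}$ converges, modulo convergent series. With
$\iota\colon X\to X\times\C$ the graph embedding of $g$, we put
\[
\Irr^k_g(\SM)=\rhom_{\SD_{X\times\C}}(\bD\iota_*\SM,\mathcal Q^k).
\]
This is the Gevrey irregularity complex of \cite{Meb90,LM99}. It is
supported by $Y$. If all formal series are allowed, one obtains
$Sol_X(\SM(*Y))|_Y$.

\section{Lagrangian cycles of enhanced sheaves and their limits}
\label{sec:limits}

In this section $F$ is any constructible complex on $X\times\R$, and $j$
also denotes the inclusion of $U\times\R$. Let $(x,\tau;\xi,\sigma)$ be the
coordinates of $T^*(X\times\R)$ and put
\[
\Lambda_F=\{(x,\xi,\tau)\mid(x,\tau;\xi,1)\in\mathrm{SS}(F)\}
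\subset T^*X\times\R.
\]
This set is closed, has dimension $\le m$, and is definable over a closed
coordinate ball. Since $\mathrm{SS}(F)$ is conic and isotropic,
\begin{equation}\label{eq:leg}
d\tau+\xi\cdot dx=0
\end{equation}
along every definable $C^1$ curve in $\Lambda_F$ \cite[Chapter VIII]{KS90}.

\begin{lemma}\label{lem:action}
Let $(x,\xi,\tau)\in\Lambda_F$, $t>0$ and $s\in\R$ be definable functions of
a small parameter $u>0$. Assume that $x$, $t$, $s$ and
$\eta=t\xi+s\,d\log h$ are bounded, where $x\in U$ unless $s\equiv0$. Let
$t_0,s_0$ be the limits of $t,s$ as $u\to+0$.
\begin{itemize}
\item[\rm(i)] If $s_0=0$, then $t\tau$ is bounded. If also $t_0=0$, then
$t\tau\to0$.
\item[\rm(ii)] If $s_0\ne0$ and $t_0\ne0$, then $h(x)$ does not tend to $0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:leg} we have $t\tau'=s\,(\log h(x))'-\eta\cdot x'$. The Puiseux
expansions show that $ux'\to0$ and $u(\log h(x))'\to\ord h(x)$. Hence
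\[
t\,u\tau'\longrightarrow s_0\ord h(x),
\]
where the right hand side is $0$ if $s\equiv0$. Assertion (i) is clear if
$\tau$ is bounded. Otherwise $u\tau'\sim(\ord\tau)\tau$ with $\ord\tau\ne0$,
so $t\tau\to0$. In case (ii), $u\tau'$ has a finite limit. Its Puiseux
expansion has no constant term, so this limit is $0$ and $\ord h(x)=0$.
\end{proof}

By (i) with $t=1$, $s=0$ and by curve selection, the projection
$\rho\colon T^*X\times\R\to T^*X$ is proper on $\Lambda_F$. Thus we may define
an $m$-cycle in $T^*X$ by
\[
L(F)=\rho_*\bigl(\CC(F)|_{\sigma=1}\bigr).
\]
It is Lagrangian by \eqref{eq:leg}. It is local on $X$, and depends only on
$\chi(F)$, additively. The orientation is fixed by the first of the rules
\begin{equation}\label{eq:rules}
L(G\boxtimes\C_{\{\tau\ge0\}})=\CC(G),\quad
L(F\langle\varphi\rangle)=L(F)+d\varphi,\quad L(F_t)=tL(F).
\end{equation}
Here $\varphi$ is a subanalytic $C^2$ function, $t>0$, and
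$F\langle\varphi\rangle$ and $F_t$ are the images of $F$ under
$\tau\mapsto\tau-\varphi(x)$ and $\tau\mapsto t\tau$. These rules follow
from the compatibility of $\CC$ with external products and diffeomorphisms.

\begin{proposition}\label{prop:conic}
We have $\lim_{t\to+0}tL(F)=\CC(\beta_F)$ for a constructible function
$\beta_F$ on $X$. For every closed coordinate ball $K$ of radius $\e\ge0$
about a point $x$, it satisfies
\begin{equation}\label{eq:beta}
\int_K\beta_F=\chi\varinjlim_{\delta\to0,\ a\to+\infty}
H^*(B_{\e+\delta}(x),a;F).
\end{equation}
For $\e=0$ this is the value $\beta_F(x)$.
\end{proposition}

\begin{proof}
Pull $F$ back by $(x,\tau,t)\mapsto(x,\tau/t)$ on $\{t>0\}$ and extend by
zero. This gives an $\R$-constructible complex on $X\times\R^2$ whose fibers
are the $F_t$. For its nearby cycle complex $F_0$, Theorem \ref{thm:FKT}
gives $\CC(F_0)=\lim\CC(F_t)$. All supports and the limit set are conic, so
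we may restrict this equality to $\sigma=1$. The points of $\Lambda_{F_t}$
are the $(x,t\xi,t\tau)$ with $(x,\xi,\tau)\in\Lambda_F$. By Lemma
\ref{lem:action} (i) with $s=0$ and curve selection,
$\rho\times\mathrm{id}$ is proper on the closure of their union. Pushing
forward, we obtain $L(F_0)=\lim tL(F)$.

The complex $F_0$ is invariant under positive dilations of $\tau$. Let
$\alpha_-,\alpha_0,\alpha_+$ be the functions on $X$ given by $\chi(F_0)$ for
$\tau<0$, $\tau=0$ and $\tau>0$, and put $\beta_F=\alpha_0-\alpha_-$. Then
\[
\chi(F_0)=\beta_F\mathbf 1_{\{\tau\ge0\}}+\alpha_-
+(\alpha_+-\alpha_0)\mathbf 1_{\{\tau>0\}}.
\]
The characteristic cycles of the last two terms lie in $\{\sigma\le0\}$.
Hence $L(F_0)=\CC(\beta_F)$.

For $b\in\{0,-1\}$ and small $\delta,t_0$, the map $(\tau,t)\mapsto\tau/t$ on
$(b-\delta,b+\delta)\times(0,t_0)$ is a submersion with convex fibers. Its
image is $\R$ for $b=0$, and $(-\infty,-a)$ with $a=(1-\delta)/t_0$ for
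$b=-1$. Therefore
\begin{align*}
H^*(K\times\{0\};F_0)&=\varinjlim H^*(B_{\e+\delta}\times\R;F),\\
H^*(K\times\{-1\};F_0)&=\varinjlim H^*(B_{\e+\delta}\times(-\infty,-a);F).
\end{align*}
The difference of the Euler characteristics gives \eqref{eq:beta}.
\end{proof}

The function $\beta_F$ is the numerical counterpart of the sheafification
functor of \cite{DK21}. We now put $F^+=\rR j_*j^{-1}F$ and
$F^-=j_!j^{-1}F$.

\begin{proposition}\label{prop:log}
The cycles $tL(F)|_U\pm s\,d\log h$, with $t,s>0$, form a family of cycles in
$T^*X$, and
\begin{align}
\lim_{s\to+0}\{L(F)|_U\pm s\,d\log h\}&=L(F^\pm),\label{eq:open}\\
\lim_{(t,s)\to(+0,+0)}\{tL(F)|_U\pm s\,d\log h\}&=\CC(\beta_{F^\pm}).
\label{eq:two}
\end{align}
\end{proposition}

\begin{proof}
They form a family in $T^*U$. By Lemma \ref{lem:action} (ii) and curve
selection, its support is closed in $T^*X\times\R_{>0}^2$.

Apply Theorem \ref{thm:SV} to $F$ and the function $h^2$ on $X\times\R$. The
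family occurring there is invariant under simultaneous dilations of
$(\xi,\sigma,s)$, so its limit set is conic. Translation by $s\,d\log h$
preserves $\sigma$. Hence we may restrict to $\sigma=1$. Along a definable
arc in the restricted family on which $x$, $s$ and $\xi\pm s\,d\log h$ are
bounded, $\tau$ is bounded. Indeed, if $s\to0$ this is Lemma
\ref{lem:action} (i). Otherwise (ii) shows that $\xi$ is bounded, and we use
the properness of $\rho$ on $\Lambda_F$. So we may push forward by $\rho$,
and \eqref{eq:open} follows.

Next we show that the limit set $A_0$ in \eqref{eq:two} has dimension
$\le m$. Let $v\mapsto(x_0(v),\eta_0(v))$ be a definable $C^1$ curve in
$A_0$. By definable choice there are definable functions
$(x,\xi,\tau)\in\Lambda_F$ and $t,s>0$ of $(u,v)$, with $x\in U$, such that
\[
(x,\eta,t,s)\longrightarrow(x_0(v),\eta_0(v),0,0)\quad(u\to+0),
\qquad\eta=t\xi\pm s\,d\log h.
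\]
Shrink the interval of $v$ so that all these functions, and $h(x)$, are zero
or of the form \eqref{eq:puiseux}. Then $\partial_vx\to x_0'$, the function
$\partial_v\log h(x)$ is bounded, and $\partial_v\tau=O(|\tau|)$. By
\eqref{eq:leg} and Lemma \ref{lem:action} (i),
\[
\eta\cdot\partial_vx=-t\,\partial_v\tau\pm s\,\partial_v\log h(x)
\longrightarrow0.
\]
Thus $\eta_0\cdot x_0'=0$ on a subinterval of every such curve. It follows
that the canonical one-form vanishes on the regular part of $A_0$, and so
$\dim A_0\le m$.

The limit in \eqref{eq:two} therefore exists, and may be computed by letting
first $s$ and then $t$ tend to $0$. By \eqref{eq:open} and Proposition
\ref{prop:conic}, it is $\lim tL(F^\pm)=\CC(\beta_{F^\pm})$.
\end{proof}

We turn to poles of higher order. For $k\in\Q_{>0}$ and $c>0$ the complex
\[
F_{k,c}=\rR j_*\bigl((j^{-1}F)\langle ch^{-k}\rangle\bigr)
\]
is constructible, and
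\begin{equation}\label{eq:Fkc}
H^*(V,a;F_{k,c})=H^*(V\cap U,\,a-ch^{-k};F).
\end{equation}

\begin{lemma}\label{lem:finite}
The following hold over a closed coordinate ball $K$.
\begin{itemize}
\item[\rm(i)] For all but finitely many pairs $(k,c)$, the cycle
$L(F)|_U+c\,d(h^{-k})$ has closed support in $T^*X$ and equals $L(F_{k,c})$.
\item[\rm(ii)] For all but finitely many $k$, the function $\beta_{F_{k,c}}$
is independent of $c>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $b,r>0$ let $T_{b,r}\subset\R$ be the set of values of $\tau$ at the
points of $\Lambda_F$ with
\[
x\in K,\qquad h(x)=r,\qquad\operatorname{dist}(\xi,\R\,dh(x))\le b.
\]
Choose such a point definably in $(b,r,\tau)$. For fixed $(b,r)$, the set
$T_{b,r}$ splits into a uniformly bounded number of points and intervals on
which this choice is $C^1$ and the coordinates of $x$ are monotone. Hence the
length of the path $\tau\mapsto x$ is uniformly bounded. Along it
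$dh(\partial_\tau x)=0$, so \eqref{eq:leg} gives $1\le b\,|\partial_\tau x|$.
Thus there is a constant $N_0$, independent of $b$ and $r$, such that
$T_{b,r}$ has at most $N_0$ components and has total length at most $N_0b$.

Call $(k,c)$ \emph{resonant} if for some $b$ and all small $r$ the set
$T_{b,r}$ contains a point at distance $\le b$ from $cr^{-k}$. For finitely
many distinct resonant pairs we can use the same $b$. The corresponding
points then lie in distinct components when $r$ is small. So there are at
most $N_0$ resonant pairs.

Suppose that the support of $L(F_{k,c})$ has a point over $Y$, in the
interior of $K$. By \eqref{eq:open} for $F_{k,c}=F_{k,c}^+$ and curve
selection, there is a definable arc $(x,\xi,\tau)$ in $\Lambda_F$ over $U$,
together with $s\to0$, such that $h(x)\to0$ and
$\xi+c\,d(h^{-k})+s\,d\log h$ is bounded. Lemma \ref{lem:action} (i) for
$F_{k,c}$ shows that $\tau-ch^{-k}$ is bounded. So $(k,c)$ is resonant. For
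all other pairs $L(F_{k,c})$ is supported over $U$, where it is given by
\eqref{eq:rules}.

(ii) Let $\nu_{x,\e}(r,\tau)$ be the push-forward of $\chi(\mathrm DF)$ from
$(B_\e(x)\cap U)\times\R$ by $h\times\mathrm{id}$. By \eqref{eq:beta},
\eqref{eq:Fkc} and \eqref{eq:dual},
\[
\beta_{F_{k,c}}(x)=\int_{\{r>0,\ \tau\ge cr^{-k}-a\}}\nu_{x,\e}
\]
for small $\e$ and large $a$. Take a cell decomposition, uniformly in
$(x,\e)$. It expresses $\nu_{x,\e}$ as an integral combination of
characteristic functions of sets
\[
P\times\R,\qquad\{r\in P,\ \tau\ge\theta(r)\},\qquad
\{r\in P,\ \tau\le\theta(r)\},
\]
where $P\subset\R_{>0}$ is a point or a bounded open interval and $\theta$ is
continuous and definable. The first two kinds contribute $0$, because
$\chi_c$ of a closed half-line is $0$. The third contributes
$\chi_c\{r\in P\mid\theta(r)-cr^{-k}\ge-a\}$. For large $a$ this depends only
on $P$ and on the ends of $P$ at which $\theta-cr^{-k}\to-\infty$. These ends
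are independent of $c$, unless $0$ is an end of $P$ and $\ord\theta=-k$. Only
finitely many orders occur as $(x,\e)$ varies.
\end{proof}

\begin{proposition}\label{prop:polar}
For $k\in\Q_{>0}$ put
\[
\beta_{F,k}(x)=\chi\varinjlim_{\e,c\to0,\ a\to+\infty}
H^*(B_\e(x)\cap U,\,a-ch^{-k};F).
\]
This function is constructible, and over each relatively compact open set
\[
\lim_{c\to+0}\ \lim_{t\to+0}t\{L(F)|_U+c\,d(h^{-k})\}=\CC(\beta_{F,k}).
\]
For all but finitely many $k$, the inner limit is defined and independent of
$c>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:finite} (i) and Proposition \ref{prop:conic}, the inner
limit is $\CC(\beta_{F_{k,c}})$ for all but finitely many $(k,c)$. With Lemma
\ref{lem:finite} (ii) this gives the last assertion. For fixed $k$, the
function $(x,c)\mapsto\beta_{F_{k,c}}(x)$ is definable by \eqref{eq:beta},
\eqref{eq:Fkc} and Hardt triviality. By Theorem \ref{thm:FKT} and
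\eqref{eq:sp}, the outer limit is $\CC(\beta)$, where
\[
\beta(x)=\int_{\overline{B_\e(x)}}\beta_{F_{k,c}}
=\chi H^*(B_{\e+\delta}(x)\cap U,\,a-ch^{-k};F)
\]
for $0<\delta,1/a\ll c\ll\e\ll1$. By Lemma \ref{lem:stable}, with the three
parameters $(\e+\delta,c,1/a)$, this number is $\beta_{F,k}(x)$.
\end{proof}

\section{Phase functions of holonomic D-modules}\label{sec:phase}

In a phase function $\Phi=\sum n_i[S_i,\varphi_i]$, the graphs of the
$\varphi_i$ are required to be subanalytic in $X\times\overline\R$. We put
\[
e_\Phi=\sum_in_i\mathbf 1_{\{x\in S_i,\ \tau+\varphi_i(x)\ge0\}},
\]
which depends only on the map $\Phi\colon X\to\Z[\R]$. We define $L(\Phi)$
locally as $L(F)$, for any constructible $F$ with $\chi(F)=e_\Phi$.

Let $\mathcal P=\bigcup_du^{-1/d}\R[u^{-1/d}]$, totally ordered by the values
at small $u>0$. For a holomorphic germ $\gamma\colon(\C,0)\to X$, possibly
constant, and $\SM\in\bD^{\rm b}_{\rm hol}(\SD_X)$, we define two elements of
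$\Z[\mathcal P]$:
\[
\Phi_\gamma=\sum_in_i\,[\text{polar part of }\varphi_i(\gamma(u))],\qquad
\SM_\gamma=\sum_l(-1)^l\sum_q[\Re q].
\]
The first sum is over the $i$ with $\gamma(u)\in S_i$ for small $u>0$. In the
second, $q\in\bigcup_du^{-1/d}\C[u^{-1/d}]$ runs over the exponential factors
of $H^l\bD\gamma^*\SM$ at $0$, counted with multiplicities and including
$q=0$.

\begin{definition}\label{def:phase}
We call $\Phi$ a \emph{phase function of $\SM$} if $\Phi_\gamma=\SM_\gamma$
for all $\gamma$. In this case we call $\CCirr(\SM)=L(\Phi)$ an
\emph{irregular characteristic cycle} of $\SM$.
\end{definition}

\begin{proposition}\label{prop:phase}
\begin{itemize}
\item[\rm(i)] If $F$ is a model of $\SM$, then $\chi(F)=e_\Phi$ for a phase
function $\Phi$ of $\SM$.
\item[\rm(ii)] Two phase functions of $\SM$ differ locally by a finite sum of
terms $[S,\varphi^+]-[S,\varphi^-]$ with $\varphi^+-\varphi^-$ bounded. Every
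phase function of $\SM$ comes locally from a model.
\item[\rm(iii)] $\SM$ has a phase function on the whole of $X$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Since $F\simeq\C_{\{\tau\ge0\}}\Potimes F$, we have
$\chi(F)(x,\tau)=\int_{(-\infty,\tau]}\chi(F)(x,\cdot)$. Hence
$\chi(F)(x,\cdot)$ is right continuous and vanishes near $-\infty$. By cell
decomposition, $\chi(F)=e_\Phi$ for a phase function $\Phi$.

To compare $\Phi_\gamma$ with $\SM_\gamma$, we use a variant of the
multiplicity test of \cite{DK18}. For an $\R$-constructible enhanced
ind-sheaf $K$ near $0\in\R$ and $\psi\in\mathcal P$, put
\[
m_\psi(K)=\chi\varinjlim_{\delta\to0}H^*\RHom^\rE(\rE^\psi_{(0,\delta)|\R},K).
\]
This number is additive in distinguished triangles. For
$K=\C^\rE\Potimes G$ it depends only on $\chi(G)$, by (E3) and
\eqref{eq:dual}. Let $G=\C_{\{u>0,\ \tau+\varphi\ge0\}}$. Its cohomology on
$(0,\delta)\times\R$ is $\C$, and its cohomology on the subset
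$\{\tau+\psi+a<0\}$ is that of $\{u\in(0,\delta)\mid\varphi-\psi>a\}$. So
$m_\psi(K)=1$ if the polar part of $\varphi$ is $\le\psi$, and $m_\psi(K)=0$
otherwise.

Now let $K$ be the restriction of $Sol^\rE(\bD\gamma^*\SM)$ to the real axis.
By (E2), $m_\psi(K)$ is the sum of the coefficients in $\Phi_\gamma$ of the
elements $\le\psi$. By (E4), applied to each $H^l\bD\gamma^*\SM$, it is the
same sum for $\SM_\gamma$. As $\psi$ is arbitrary, $\Phi_\gamma=\SM_\gamma$.

(ii) Let $\Phi,\Phi'$ be phase functions of $\SM$. Over a small closed ball
write $\Phi'-\Phi=\Phi^+-\Phi^-$ with non-negative coefficients. The constant
germs $\gamma$ show that $\Phi^+(x)$ and $\Phi^-(x)$ have the same number of
terms. So the ball splits into finitely many cells $S$ on which
\[
\Phi^\pm=\sum_{i=1}^d[S,\varphi_i^\pm],\qquad
\varphi_1^\pm\le\dots\le\varphi_d^\pm,
\]
with continuous $\varphi_i^\pm$. Every real analytic arc extends to a
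holomorphic germ. Hence along an arc entering $S$ the two sequences have the
same polar parts, and in the same order since both are non-decreasing. By
curve selection, each $\varphi_i^+-\varphi_i^-$ is bounded.

Suppose that $\Phi$ comes from a model $F$. Let $G^\pm_{S,i}$ be the constant
sheaf on
\[
\{x\in S,\ -\varphi_i^\pm\le\tau<-\min(\varphi_i^+,\varphi_i^-)\}.
\]
It is unchanged by $\C_{\{\tau\ge0\}}\Potimes$, and it is killed by
$\C^\rE_X\Potimes$ because these intervals have bounded length. So
$F\oplus\bigoplus_{S,i}(G_{S,i}^+\oplus G_{S,i}^-[1])$ is a model of $\SM$
with index $e_{\Phi'}$.

(iii) Take a locally finite partition of $X$ into subanalytic sets $S_\alpha$,
each relatively compact in the domain of a model. Let $\Phi_\alpha$ be the
phase function of that model. Every real analytic half-arc eventually lies in
one $S_\alpha$, so $\sum\mathbf 1_{S_\alpha}\Phi_\alpha$ is a phase function
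of $\SM$.
\end{proof}

\begin{proposition}\label{prop:examples}
\begin{itemize}
\item[\rm(i)] Let $\Phi,\Psi$ be phase functions of $\SM,\SN$, and
$p\colon X'\to X$ a holomorphic map. Then $\Phi\circ p$ is a phase function of
$\bD p^*\SM$, and the product $\Phi\Psi$ in $\Z[\R]$ is one of
$\SM\Dotimes\SN$.
\item[\rm(ii)] For $\SN$ regular, $\Phi=\chi(Sol_X(\SN))\cdot[U,\Re f]$ is a
phase function of $\SE^f_{U|X}\Dotimes\SN$, and $L(\Phi)|_U=\CC(\SN|_U)+df$.
\item[\rm(iii)] Let $\SM$ have a quasi-normal form along $Y$, with
multi-valued exponential factors $f_1,\dots,f_r$ near a point, as in
\cite[Section 5]{KT25}. Then $\sum_i[\Re f_i]$ on $U$, extended by zero, is a
phase function of $\SM$ near that point. Its cycle over $U$ is the sum of the
graphs of the $df_i$.
\item[\rm(iv)] A meromorphic connection of rank $r$ along any hypersurface $Y$
has a phase function $\sum_{i=1}^r[U,\varphi_i]$ with $\varphi_i$ of class
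$C^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Assertion (i) follows from the definition, since exponential factors on a
curve add under tensor products. Clearly $[U,\Re f]$ is a phase function of
$\SE^f_{U|X}$, so (ii) follows from (i), (E1) and \eqref{eq:rules}. For (iii),
both $\Phi_\gamma$ and $\SM_\gamma$ vanish if $\gamma$ lies in $Y$. Otherwise
$\gamma(u)$ stays in one small sector for small $u>0$, and we compute the
numbers $m_\psi$ by (E4).

For (iv), call a tuple $\varphi_1\le\dots\le\varphi_r$ of $C^2$ functions
\emph{admissible} if it gives a phase function of $\SM$. By the proof of
Proposition \ref{prop:phase} (ii), two admissible tuples differ by functions
which are locally bounded, also near $Y$. Hence local admissible tuples can be
glued by a subanalytic $C^2$ partition of unity \cite{DM96}, and the problem
is local. By the theorem of Kedlaya and Mochizuki \cite{Ked11,Ked21,Moc11},
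there is locally a proper modification of $X$, which is an isomorphism over
$U$, on which $\SM$ has a quasi-normal form. Germs of curves not contained in
$Y$ lift to it. Gluing on the modification, we are reduced to case (iii).

There we separate the roots of $P(T)=\prod_i(T-\Re f_i)$ by the method of
Nuij \cite{Nui68}. The operation $P\mapsto P+P'$ keeps the roots real, lowers
their multiplicities by one and creates only simple new roots. By
interlacing, no ordered root increases, while their sum decreases by $r$.
Thus the ordered roots of $(1+d/dT)^{r-1}P$ are simple, hence real analytic on
$U$, and they differ from those of $P$ by at most $r(r-1)$. They form an
admissible tuple.
\end{proof}

\section{Ginsburg type formulas for characteristic cycles}\label{sec:main}

It remains to identify the functions $\beta$ of Section \ref{sec:limits}. We
work near a point $x$, where $\SM$ has a model $F$ and a finite resolution by
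free $\SD_X$-modules of finite rank. Let $V$ be a small subanalytic open set.
Let $w=0$, or let $V\subset U$ and $w=-ch^{-k}$. We denote by $\SO^w(V)$ the
Dolbeault complex with coefficients in $e^w\Db^{\rm t}(V)$, where
$\Db^{\rm t}$ stands for tempered distributions. The complex
$\RHom_\SD(\SM,\SO^w(V))$ is computed by the free resolution.

\begin{lemma}\label{lem:compare}
Functorially in $(V,w)$, we have
\[
H^*\RHom_\SD(\SM,\SO^w(V))\simeq\varinjlim_{a\to+\infty}H^*(V,w+a;F).
\]
\end{lemma}

\begin{proof}
By (E3) and the definition of $Sol^\rE_X$, it suffices to identify
$\RHom^\rE(\rE^w_{V|X},\SO_X^\rE)$ with $\SO^w(V)$. By
\cite[Sections 8.1 and 8.2]{DK16}, $\SO^\rE_X$ is the Dolbeault complex with
coefficients in
\[
\Db^{\rm t}_{X\times\R_\infty}\xrightarrow{\ \partial_\tau-1\ }
\Db^{\rm t}_{X\times\R_\infty},
\]
placed in degrees $-1$ and $0$. Tempered distributions have no higher
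cohomology on subanalytic open sets. On $V\times\R$ the operator
$\partial_\tau-1$ is bijective. On $W=\{x\in V,\ \tau+w<0\}$ it is therefore
surjective, since tempered distributions extend. So the relative cohomology of
the pair $(V\times\R,W)$ with coefficients in this two-term complex is
concentrated in degree $0$, and equals the kernel on $W$.

This kernel consists of the $e^\tau v(x)$ which are tempered on $W$. The
function $w$ and its derivatives have polynomial growth at $\partial V$, so the
change of variable $\tau\mapsto\tau+w$ preserves tempered distributions. Hence
$e^\tau v$ is tempered on $W$ if and only if $e^{-w}v$ is tempered on $V$. This
identification commutes with differential operators in $x$ and with the
restriction maps.
\end{proof}

\begin{proposition}\label{prop:beta}
Put $\SM(!Y)=\mathbb D_X((\mathbb D_X\SM)(*Y))$. Then
\begin{gather*}
\beta_F=\chi(Sol_X(\SM)),\\
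\beta_{F^-}=\chi(Sol_X(\SM(*Y))),\qquad\beta_{F^+}=\chi(Sol_X(\SM(!Y))),\\
\beta_{F,k}=\chi(j_!j^{-1}Sol_X(\SM))+\chi(\Irr^k_g(\SM)).
\end{gather*}
\end{proposition}

\begin{proof}
The complexes $\varinjlim_\e\SO^0(B_\e)$ and
$\varinjlim_\e\SO^0(B_\e\cap U)$ are resolutions of $\SO_{X,x}$ and
$\SO_X(*Y)_x$ respectively \cite{Kas84}. Moreover
$\rhom_{\SD_X}(\SM,\SO_X(*Y))\simeq Sol_X(\SM(!Y))$. So \eqref{eq:beta} and
Lemma \ref{lem:compare} give the formulas for $\beta_F$ and $\beta_{F^+}$. The
formula for $\beta_{F^-}$ follows, since $F^-$ is a model of $\SM(*Y)$.

Near a point of $U$ the function $h^{-k}$ is bounded, so there
$\beta_{F,k}=\beta_F$. Now let $x\in Y$, and let $B'_\e$ be the ball about
$(x,0)$ in $X\times\C$. We claim that
\begin{equation}\label{eq:RS}
\varinjlim_{\e,c\to0}\SO^{-c|z|^{-k}}(B'_\e\setminus\{z=0\})
\simeq\mathcal Q^k_x[-1]
\end{equation}
in the derived category of $\SD_{X\times\C,(x,0)}$-modules.

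Consider the real oriented blow-up along $z=0$, and its circle $S^1$ over
$(x,0)$. Let $\Db^{\rm mod}$ be the sheaf of distributions on $\{z\ne0\}$ with
moderate growth along the boundary. Its Dolbeault complex resolves the sheaf
of holomorphic functions with moderate growth \cite[Chapter II]{Sab00}. Put
\[
\mathcal G=\bigcup_{c>0}e^{-c|z|^{-k}}\Db^{\rm mod}|_{S^1}.
\]
Since $S^1$ is compact, the left hand side of \eqref{eq:RS} is the complex of
global sections of the Dolbeault complex of $\mathcal G$. Near a direction
$\theta$, the holomorphic function $\zeta=(e^{-i\theta}z)^{-k}$ satisfies
$|z|^{-k}/2\le\Re\zeta\le|z|^{-k}$. Hence
$\mathcal G_\theta=\bigcup_ce^{-c\zeta}\Db^{\rm mod}_\theta$. The Dolbeault
complex of $\mathcal G$ is thus a soft resolution of the sheaf
$\mathcal A^{\le-k}$ of holomorphic functions which are $O(e^{-c|z|^{-k}})$
for some $c>0$.

Clearly $H^0(S^1;\mathcal A^{\le-k})=0$. By the Gevrey Borel--Ritt theorem, a
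series of Gevrey order $1+1/k$ has sectorial lifts, whose differences form a
cocycle in $\mathcal A^{\le-k}$. By the Ramis--Sibuya theorem this gives an
isomorphism $\mathcal Q^k_x\simeq H^1(S^1;\mathcal A^{\le-k})$, which is
$\SD$-linear by construction. Both theorems are proved for functions with
values in a Banach space in \cite[Chapters 4 and 7]{Bal00}. We apply them to
the spaces of bounded holomorphic functions on neighborhoods of $x$, and pass
to the limit. This proves \eqref{eq:RS}.

Apply Lemma \ref{lem:compare} to $\bD\iota_*\SM$, its model
$(\iota\times\mathrm{id})_*F[-1]$ and the function $z$. The two shifts by $-1$
cancel, and the sets $\iota^{-1}(B'_\e)$ form a basis of neighborhoods of $x$.
We obtain
\[
H^*\Irr^k_g(\SM)_x\simeq\varinjlim_{\e,c,a}H^*(B_\e\cap U,\,a-ch^{-k};F),
\]
which gives the last formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} and Corollary \ref{cor:conn}]
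A global phase function exists by Proposition \ref{prop:phase} (iii). The
formulas are local, so by Proposition \ref{prop:phase} (ii) we may assume that
$L(\Phi)=L(F)$ for a model $F$. Then \eqref{eq:A0} follows from Propositions
\ref{prop:conic} and \ref{prop:beta}.

The product $\Phi\cdot[U,\Re f]$ is a phase function of
$\SE^f_{U|X}\Dotimes\SM$, and its cycle over $U$ is $L(\Phi)|_U+df$. So it is
enough to prove \eqref{eq:A} for $f=0$. By Propositions \ref{prop:log} and
\ref{prop:beta}, the limit is $\CC(\SM(*Y))$ for the sign $-$ and
$\CC(\SM(!Y))$ for the sign $+$. These two cycles are equal, by the exact
sequences of holonomic modules
\[
0\to\SM(!Y)\to\Xi_g\SM\to\psi_g\SM\to0,\qquad
0\to\psi_g\SM\to\Xi_g\SM\to\SM(*Y)\to0
\]
for Beilinson's maximal extension $\Xi_g$ and the unipotent nearby cycles
$\psi_g$ \cite{Bei87,Moc14}. The corollary now follows from Proposition
\ref{prop:examples} (iv) and \eqref{eq:rules}.
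\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Cover the closure of the given open set by finitely many balls over which
$\Phi$ comes from a model. Since $d(h^{-k})=-k|g|^{-k}d\log|g|$, the theorem
follows from Propositions \ref{prop:polar} and \ref{prop:beta}, with $c$
replaced by $c/k$.
\end{proof}

\begin{example}
Let $X=\C^2$ and $g=xy$. Let $\SM$ be the meromorphic connection along $Y$
obtained by pulling back the Bessel equation
$((\lambda\partial_\lambda)^2-\lambda)v=0$ by $\lambda=y/x$. It has a turning
point at the origin and ramified exponential factors, so it belongs to neither
class of \cite{KT25}. A phase function is $\sum_{\zeta^2=y/x}[\Re2\zeta]$ on
$U$. To find the multiplicity of $T^*_{\{0\}}X$ in \eqref{eq:KT}, we solve
\[
t(1-\zeta)/x=\alpha,\qquad t(1+\zeta)/y=\beta
\]
for generic $(\alpha,\beta)$. This gives
$\beta\zeta^2(1-\zeta)=\alpha(1+\zeta)$, hence three solutions, all tending to
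the origin. Counting in the same way along the axes, we obtain
\[
\CC(\SM)=2[T^*_XX]+3[T^*_{\{x=0\}}X]+2[T^*_{\{y=0\}}X]+3[T^*_{\{0\}}X].
\]
\end{example}

\section{An obstruction to complex analytic cycles}\label{sec:complex}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $Z=\{x_1x_3^3+x_1^4+x_2^4=0\}\subset X=\C^3$ and $g=x_1$. Then $Z$ is the
cone over a smooth quartic curve $C$, and $\ell=Z\cap Y$ is the line over
$p=[0:0:1]$. The function $x_2/x_3$ is a coordinate of $C$ at $p$. So
$q=x_3^2/x_2$ is homogeneous of degree one and has a simple pole on $Z$ along
$\ell\setminus\{0\}$.

Let $\widetilde Z\to C$ be the total space of $\SO_C(-1)$, and
$\nu\colon\widetilde Z\to X$ the natural projective map. Glue the connection
$\SE^q$ over a small disc about $p$ to the trivial connection over
$C\setminus\{p\}$, by means of the function $e^q$. This gives a meromorphic
connection $\SN$ of rank one on $\widetilde Z$. It has a global lattice, so
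$\SM=H^0\bD\nu_*\SN$ is holonomic. Suppose that $\Lambda$ satisfies
\eqref{eq:C}.

Put $\Lambda_1=\Lambda+d\log g$. Over $B\setminus Y$ we have
$\lim t\Lambda_1=[T^*_ZX]$. Effective complex cycles have positive
intersection numbers with complex planes, so no cancellation occurs and the
limit set is $T^*_ZX$. In particular $\Lambda_1$ lies over $Z$. Being
Lagrangian, it is stable under translation by $T^*_ZX$. Hence it is the inverse
image of an effective Lagrangian cycle $\Lambda'$ in
$T^*((Z\setminus\ell)\cap B)$, and $t\Lambda'$ tends to the zero section with
multiplicity one. The limit set being the zero section, $\Lambda'$ is proper
over the base, and it has degree one. So it is the graph of a closed
holomorphic one-form $\omega$.

Near a point of $\ell\setminus\{0\}$, the function
$f=x_2^3x_3^2/(x_1(x_1^3+x_3^3))$ is a section of $\SO_X(*Y)$ with $f|_Z=-q$.
There $\SE^f_{U|X}\Dotimes\SM$ is the direct image of $\SO_Z(*\ell)$, and
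\eqref{eq:C} gives
\[
\lim_{t\to+0}[\text{graph of }t(\omega-dq)]=[T^*_ZZ]+[T^*_\ell Z].
\]
This family is subanalytic, as the definition of a limit requires. So
$\omega-dq$ has moderate growth and is meromorphic along $\ell$. In coordinates
$(y,z)$ on $Z$ with $\ell=\{z=0\}$, a closed form with a pole of order
$d\ge1$ is $z^{-d}(a\,dz+zb\,dy)$, with $a,b$ holomorphic and
$a|_\ell\not\equiv0$. The multiplicity of $T^*_\ell Z$ in the limit is then
$d$. Hence $d=1$, and $\omega-dq$ is logarithmic.

Let $\vartheta$ be the Euler vector field and
$v=\langle\omega,\vartheta\rangle$. Since $\vartheta$ is tangent to $\ell$ and
$\vartheta q=q$, the function $v-q$ is holomorphic along
$(\ell\setminus\{0\})\cap B$. Therefore
\[
\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}v(e^{i\theta}x)\,d\theta
\]
is homogeneous of degree one, holomorphic off $\ell$, and has polar part $q$.
It is a meromorphic section of $\SO_C(1)\simeq\Omega^1_C$ with exactly one
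pole, which is simple. This contradicts the residue theorem.
\end{proof}

\begin{thebibliography}{FKT26}

\bibitem[Bal00]{Bal00} W.~Balser, \emph{Formal power series and linear systems
of meromorphic ordinary differential equations}, Springer, 2000.

\bibitem[Bei87]{Bei87} A.~Beilinson, \emph{How to glue perverse sheaves},
Lecture Notes in Math. 1289, Springer, 1987.

\bibitem[Ber06]{Ber06} A.~Bernig, \emph{Support functions, projections and
Minkowski addition of Legendrian cycles}, Indiana Univ. Math. J. 55 (2006).

\bibitem[DK16]{DK16} A.~D'Agnolo and M.~Kashiwara, \emph{Riemann--Hilbert
correspondence for holonomic D-modules}, Publ. Math. IH\'ES 123 (2016).

\bibitem[DK18]{DK18} A.~D'Agnolo and M.~Kashiwara, \emph{A microlocal approach
to the enhanced Fourier--Sato transform in dimension one}, Adv. Math. 339
(2018).

\bibitem[DK21]{DK21} A.~D'Agnolo and M.~Kashiwara, \emph{On a topological
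counterpart of regularization for holonomic D-modules}, J. \'Ec. polytech.
Math. 8 (2021).

\bibitem[DM96]{DM96} L.~van den Dries and C.~Miller, \emph{Geometric
categories and o-minimal structures}, Duke Math. J. 84 (1996).

\bibitem[FKT26]{FKT26} R.~Fernandes, K.~Kudomi and K.~Takeuchi,
\emph{Characteristic cycles of real and complex constructible sheaves,
revisited}, arXiv:2603.14821.

\bibitem[FM97]{FM97} J.~Fu and C.~McCrory, \emph{Stiefel--Whitney classes and
the conormal cycle of a singular variety}, Trans. Amer. Math. Soc. 349 (1997).

\bibitem[Gin86]{Gin86} V.~Ginsburg, \emph{Characteristic varieties and
vanishing cycles}, Invent. Math. 84 (1986).

\bibitem[HT22]{HT22} H.~Hu and J.-B.~Teyssier, \emph{Cohomological boundedness
for flat bundles on surfaces and applications}, arXiv:2204.14230.

\bibitem[Kas84]{Kas84} M.~Kashiwara, \emph{The Riemann--Hilbert problem for
holonomic systems}, Publ. RIMS 20 (1984).

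\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on
manifolds}, Springer, 1990.

\bibitem[Ked11]{Ked11} K.~Kedlaya, \emph{Good formal structures for flat
meromorphic connections, II}, J. Amer. Math. Soc. 24 (2011).

\bibitem[Ked21]{Ked21} K.~Kedlaya, \emph{Good formal structures for flat
meromorphic connections, III}, Publ. RIMS 57 (2021).

\bibitem[KT25]{KT25} K.~Kudomi and K.~Takeuchi, \emph{On characteristic cycles
of irregular holonomic D-modules}, arXiv:2503.10090.

\bibitem[LM99]{LM99} Y.~Laurent and Z.~Mebkhout, \emph{Pentes alg\'ebriques et
pentes analytiques d'un D-module}, Ann. Sci. \'Ec. Norm. Sup. 32 (1999).

\bibitem[Meb90]{Meb90} Z.~Mebkhout, \emph{Le th\'eor\`eme de positivit\'e de
l'irr\'egularit\'e pour les $\SD_X$-modules}, The Grothendieck Festschrift III,
Birkh\"auser, 1990.

\bibitem[Moc11]{Moc11} T.~Mochizuki, \emph{Wild harmonic bundles and wild pure
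twistor D-modules}, Ast\'erisque 340 (2011).

\bibitem[Moc14]{Moc14} T.~Mochizuki, \emph{Holonomic D-modules with Betti
structure}, M\'em. Soc. Math. Fr. 138--139 (2014).

\bibitem[Nui68]{Nui68} W.~Nuij, \emph{A note on hyperbolic polynomials}, Math.
Scand. 23 (1968).

\bibitem[Paw84]{Paw84} W.~Paw\l ucki, \emph{Le th\'eor\`eme de Puiseux pour une
application sous-analytique}, Bull. Polish Acad. Sci. Math. 32 (1984).

\bibitem[Sab00]{Sab00} C.~Sabbah, \emph{\'Equations diff\'erentielles \`a points
singuliers irr\'eguliers et ph\'enom\`ene de Stokes en dimension 2},
Ast\'erisque 263 (2000).

\bibitem[SV96]{SV96} W.~Schmid and K.~Vilonen, \emph{Characteristic cycles of
constructible sheaves}, Invent. Math. 124 (1996).

\bibitem[Tak22]{Tak22} K.~Takeuchi, \emph{Fourier transforms of irregular
holonomic D-modules, singularities at infinity of meromorphic functions and
irregular characteristic cycles}, arXiv:2211.04113.

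\bibitem[Xia11]{Xia11} L.~Xiao, \emph{Cleanliness and log-characteristic cycles
for vector bundles with flat connections}, arXiv:1104.1224.

\end{thebibliography}
\end{document}
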